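\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\po}{\mathbb{P}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}

\title{A short construction of a maximal wide Aronszajn tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen showed that a weakly compact cardinal above a regular uncountable $\mu$ can be collapsed to $\mu^+$ so that one wide $\mu^+$-Aronszajn tree contains a copy of every other. We give a simpler, self-contained proof, in which one amalgamation lemma serves both to preserve $\mu^+$ and to keep long branches out of the tree.
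\end{abstract}

\section{Introduction}

A \emph{wide $\kappa$-Aronszajn tree} is a rooted tree of size and height $\kappa$ that has no branch of length $\kappa$. It is \emph{maximal} if all such trees embed into it. This paper gives a new proof that maximal trees can exist.

Trees without long branches play the role of ordinals in the comparison of uncountable models by games \cite{HV}, and the question whether there is a largest one goes back to Mekler and V\"a\"an\"anen \cite{MV}. There is none if $\kappa^{<\kappa}=\kappa$, by Kurepa's $\sigma$-operation (see \cite{HV}). D\v{z}amonja and Shelah \cite{DS} showed that there is none at $\aleph_1$ under $\mathrm{MA}_{\aleph_1}$. The positive result is due to Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV}. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $\kappa$ be weakly compact and let $\mu<\kappa$ be regular and uncountable. In some set-generic extension, $\kappa=\mu^+$ and there is a wide $\kappa$-Aronszajn tree $T^*$ such that every wide $\kappa$-Aronszajn tree is isomorphic to a downward closed subtree of $T^*$.
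\end{theorem}

Kivim\"aki \cite{Ki} adapted the construction of \cite{BKMV} to $\mu=\omega$. We do not treat that case.

\subsection*{An outline of the paper}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:tree} adds a tree $T$, and Section~\ref{sec:poset} defines an iteration that embeds trees into it. Section~\ref{sec:proper} proves the amalgamation lemma and deduces that $\kappa$ is preserved. Section~\ref{sec:branches} shows that $T$ gets no long branch and completes the proof. Section~\ref{sec:open} lists two problems.

\subsection*{Methodology}

We use no result of \cite{BKMV}, but we keep its plan and several of its ideas. A generic tree is added first, with a preassigned bound on the predecessors of each node. Embeddings are then forced with models as side conditions. A node at which a branch leaves a model is sent to a much later node of $T$, and the trace of a condition on a model witnesses strong properness in the sense of Mitchell \cite{Mi}. Branches are excluded by splitting a node with two conditions that have the same trace.

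Making a generic structure universal by iterated embeddings is the method of Shelah \cite{Sh} and Mekler \cite{Me}, and the splitting argument comes from Laver and Shelah \cite{LS}. Our first poset is a variant of Tennenbaum's \cite{Te}.

The simplification comes from three changes.
\begin{enumerate}
\item The coordinates of the iteration are filtered coherently, as by Todor\v{c}evi\'c's function $\rho$ \cite{To}. It follows at once that, during an amalgamation, at most one coordinate has a claim on the nodes of a given rank. This replaces the paths, $\tau$-sequences and multi-extensions of \cite{BKMV}.
\item The side condition at a coordinate is a small monotone function, in the spirit of Baumgartner's club forcing \cite{Ba}. No minimal models have to be attached to nodes. In place of super-niceness we use a closure property that mentions no model.
\item Amalgamation is proved for a condition cut at an arbitrary rank, and its only real step exchanges one node of $T$ for another. In this generality it reduces the splitting argument to an induction on rank. The amalgamation need not be repeated in quotients or for pairs of conditions.
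\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Fix $\kappa$ and $\mu$ as in Theorem~\ref{thm:main}. \emph{Small} means of size less than $\mu$. Adding a Cohen subset of $\kappa^+$ forces $2^\kappa=\kappa^+$ and adds no subset of $\kappa$, so we assume $2^\kappa=\kappa^+$. We write $q\le p$ when $q$ is the stronger condition.

\subsubsection*{Trees: Preliminaries}

Until the last step of the proof, a tree may have several minimal elements.

\begin{definition}
A \emph{node} is a quadruple $x=(\ell(x),\beta(x),\rk(x),i)\in\kappa^3\times\mu$ with $\ell(x)\le\beta(x)\le\rk(x)+1$. The first three entries are its \emph{level}, \emph{base} and \emph{rank}. The node \emph{exits} $\gamma$ if $\beta(x)\le\gamma\le\rk(x)$.

A \emph{ranked order} is a partially ordered set of nodes in which the predecessors of each node form a chain, and $x<y$ implies $\ell(x)<\ell(y)$ and $\rk(x)<\beta(y)$.
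\end{definition}

Ranks and bases increase weakly along a chain. A node that exits $\gamma$ is the first node of rank at least $\gamma$ on any chain through it. In a ranked order put
\[
\Delta(x,y)=\sup\{\ell(z)+1: z\le x,y\}.
\]
Then $x\le y$ if and only if $\Delta(x,y)>\ell(x)$. Also,
\begin{equation}\label{eq:delta}
\text{if $x\le x'$ and $x\not\le y$, then $\Delta(x',y)=\Delta(x,y)$.}
\end{equation}
An \emph{isometry} is a partial map between ranked orders that preserves $\Delta$. It preserves levels, and it preserves the order in both directions. Suppose that in both orders $\ell$ is the height function, and write $s\rest\nu$ for the node $\le s$ of level $\nu$. Then an isometry $f$ extends to the downward closure of its domain by $\bar f(s\rest\nu)=f(s)\rest\nu$, and $\bar f$ is again an isometry.

\begin{definition}
A \emph{standard tree} is a ranked order $S$ in which $\ell$ is the height function, a node of level zero or of limit level is determined by its set of predecessors, and
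\[
\beta(s)=\sup\{\rk(a)+1:a<s\}\le\rk(s)\qquad\text{for all }s\in S.
\]
\end{definition}

Any two nodes of a standard tree have a meet $s\wedge s'$. If $\rk(s)\ge\gamma$, then exactly one node $\le s$ exits $\gamma$, and we call it $e_\gamma(s)$.

For a tree $R$, let $\hat R$ consist of the sets $\{x:x<y\}$ and $\{x:x\le y\}$ for $y\in R$, ordered by inclusion. The map $y\mapsto\{x:x\le y\}$ embeds $R$ into $\hat R$ and takes height $\nu$ to height $\nu+1$. One of these trees has a branch of length $\kappa$ if and only if the other does. The next lemma holds in every extension in which $\kappa$ is regular.

\begin{lemma}\label{lem:standard}
If $R$ has size and height at most $\kappa$, then $\hat R$ is isomorphic to a standard tree.
\end{lemma}
\begin{proof}
Fix an injection $c:\hat R\to\kappa$, and order the elements $s$ lexicographically by $\sup\{c(a):a\le s\}$, then by height, then by $c(s)$. This well-order extends the tree order and has type at most $\kappa$. Let $\rk(s)$ be the position of $s$ in it. Define $\ell(s)$ and $\beta(s)$ as required, and replace $s$ by $(\ell(s),\beta(s),\rk(s),0)$.
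\end{proof}

\subsubsection*{Weakly compact cardinals: Preliminaries}

Fix a large regular $\theta$. Call $M\prec H_\theta$ \emph{suitable} if $\mu,\kappa\in M$, the \emph{height} $\alpha_M=M\cap\kappa$ is an inaccessible cardinal below $\kappa$, $|M|=\alpha_M$, and $M$ is closed under sequences of length less than $\alpha_M$. A node belongs to such an $M$ exactly when its rank is below $\alpha_M$.

Call a suitable $M$ \emph{reflecting} if, for every structure $\mathfrak A\in M$ of size $\kappa$ with finitely many relations, each $\Pi^1_1$ sentence true in $\mathfrak A$ is true in $\mathfrak A\cap M$.

\begin{lemma}\label{lem:models}
Every $x\in H_\theta$ belongs to a reflecting model.
\end{lemma}
\begin{proof}
We use the following classical fact \cite[\S6]{Ka}. The sets of $\alpha<\kappa$ to which a true $\Pi^1_1$ statement about a structure $(V_\kappa,\in,B)$ reflects generate a proper normal filter, which contains the clubs and the set of inaccessibles.

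Take a continuous chain $\la M_i:i<\kappa\ra$ of elementary submodels of size less than $\kappa$, with $x,\mu,\kappa\in M_0$ and $\mathcal P(M_i)\subseteq M_{i+1}$. Almost every $M_\alpha$, in the sense of the filter, is suitable of height $\alpha$. For each structure $\mathfrak A$ of size $\kappa$ in the union of the chain and each $\Pi^1_1$ sentence true in it, the sentence holds in almost every $\mathfrak A\cap M_\alpha$. Now take a diagonal intersection.
\end{proof}

\subsubsection*{Coherent filtrations: Preliminaries}

The following is a form of the subadditivity of $\rho$; see \cite{To}. We include a proof.

\begin{lemma}\label{lem:filtration}
There are sets $D_\gamma(\xi)\subseteq\xi$ of size less than $\kappa$, for $\gamma<\kappa$ and $\xi<\kappa^+$, which are increasing and continuous in $\gamma$, have union $\xi$, and satisfy
\[
\eta\in D_\gamma(\xi)\ \Longrightarrow\ D_\gamma(\eta)=D_\gamma(\xi)\cap\eta .
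\]
\end{lemma}
\begin{proof}
Ignore continuity at first, and use recursion on $\xi$. Put $D_\gamma(\xi+1)=D_\gamma(\xi)\cup\{\xi\}$. For limit $\xi$, fix an increasing cofinal sequence $\la\xi_i:i<\cf\xi\ra$. Consider those $i<\min(\gamma,\cf\xi)$ such that $\xi_j\in D_\gamma(\xi_k)$ whenever $j<k\le i$. For these $i$ the sets $D_\gamma(\xi_i)\cup\{\xi_i\}$ end-extend one another. Let $D_\gamma(\xi)$ be their union. Since $\kappa$ is regular, each $i$ qualifies for all large $\gamma$. Finally, to get continuity, replace every $D_\gamma(\xi)$ by $\bigcup_{\gamma'<\gamma}D_{\gamma'}(\xi)$.
\end{proof}

\section{Building the tree $T$}\label{sec:tree}

A \emph{$T$-node} is a node whose base is a successor ordinal or has cofinality at least $\mu$.

\begin{definition}
The poset $\po_0$ consists of the small ranked orders of $T$-nodes. We put $Y\le X$ if $X\subseteq Y$ and $\Delta_Y$ agrees with $\Delta_X$ on $X$. A condition $X$ is \emph{complete} if for all $x,y\in X$:
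\begin{enumerate}[label=(\alph*)]
\item if $x\not\le y$, then some $x'\le x$ has level $\Delta_X(x,y)$;
\item if $\ell(x)$ is a successor or has cofinality less than $\mu$, then the levels of the predecessors of $x$ are cofinal in $\ell(x)$.
\end{enumerate}
\end{definition}

A condition extends each of its downward closed subsets. The union of a small decreasing sequence of conditions is a lower bound for it.

\begin{lemma}\label{lem:P0}
Let $X\in\po_0$.
\begin{enumerate}
\item If $t\in X$ and $\nu<\ell(t)$, then $t$ has a predecessor of level $\nu$ in some extension of $X$. Hence $X$ has a complete extension.
\item If $X$ is complete, then every $Y\in\po_0$ that contains $X$ and its order extends $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose there is no such predecessor in $X$. Let $t'\le t$ be least with level above $\nu$, and let $\varepsilon=\sup(\{\nu\}\cup\{\rk(z):z<t'\})$. Then $\varepsilon<\beta(t')$, because $t'$ is a $T$-node. Insert an unused node $(\nu,\varepsilon+1,\varepsilon,i)$ immediately below $t'$. This changes no value of $\Delta$. A complete extension is obtained by closing off in $\omega$ rounds.

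(2) Let $x,y$ be incomparable in $X$. By (a) there are distinct $x'\le x$ and $y'\le y$ of level $\Delta_X(x,y)$. So every common predecessor of $x$ and $y$ in $Y$ has smaller level, and $\Delta_Y(x,y)=\Delta_X(x,y)$. For comparable nodes this equality is clear.
\end{proof}

Let $T$ be the union of the generic filter. It is a ranked order on the set of all $T$-nodes, with height function $\ell$.

\begin{lemma}\label{lem:T}
The following hold in $V^{\po_0}$.
\begin{enumerate}
\item Let $B\subseteq Y\subseteq T$ be small, with $B$ a chain. Let $(\nu,\beta,\delta,0)$ be a $T$-node such that $\ell(b)<\nu$ and $\rk(b)<\beta$ for all $b\in B$. Then some $t=(\nu,\beta,\delta,i)$ satisfies $\Delta(t,y)=\sup_{b\in B}\Delta(b,y)$ for all $y\in Y$.
\item Every $\lambda<\kappa$ has size at most $\mu$.
\item $\kappa$ is regular, and $T$ has no branch of length $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
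(1) The sets $B$ and $Y$ are in $V$. To a condition containing $Y$, add an unused such $t$ as a maximal node whose predecessors form the downward closure of $B$.

(2) By density, sending $i<\mu$ to the rank of the predecessor of $(1,\lambda+1,\lambda,i)$ maps $\mu$ onto $\lambda+1$.

(3) Let $M$ be suitable, let $X$ be complete, and let $w\le X\cap M$ belong to $M$. The transitive closure of the two orders makes $X\cup w$ a condition in which $w$ is downward closed. It extends $X$ by Lemma~\ref{lem:P0}(2). So every name in $M$ for an ordinal takes its value in $M$, and $\kappa$ remains regular.

Suppose that a condition in $M$ forces $\dot b\in M$ to be a branch of length $\kappa$. Let $X$ be a complete extension forcing that $t\in X$ is the node of $\dot b$ of level $\alpha_M$. Choose $\nu<\alpha_M$ above all levels in $X\cap M$. Choose $w\le X\cap M$ in $M$ forcing that $u\in w$ is the node of $\dot b$ of level $\nu$. In the common extension just described, $u$ and $t$ are incomparable, a contradiction.
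\end{proof}

\section{The embedding poset}\label{sec:poset}

By recursion on $\xi<\kappa^+$ we define a poset $\po_\xi$, then a $\po_\xi$-name $\dot S_\xi$, then a set $A_\xi\subseteq\kappa$.

The name $\dot S_\xi$ is forced to be a standard tree with no branch of length $\kappa$. We let $\dot S_0$ name a standard copy of $\hat T$. Each $\po_\eta$ will have size $\kappa$, so the usual book-keeping arranges the following: for every nice $\po_\eta$-name $\dot R$ for an ordered set of nodes there is $\xi\ge\eta$ such that $\po_\xi$ forces $\dot S_\xi=\dot R$ if $\dot R$ is a standard tree with no branch of length $\kappa$.

\begin{definition}
A \emph{$\xi$-model} is a suitable model that contains $\xi$, the system $D$ of Lemma~\ref{lem:filtration}, and the sequences $\la\po_\eta,\dot S_\eta:\eta\le\xi\ra$ and $\la A_\eta:\eta<\xi\ra$. Let $A_\xi$ be the set of heights of $\xi$-models.
\end{definition}

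By Lemma~\ref{lem:models}, $A_\xi$ is unbounded in $\kappa$. If $M$ is a $\xi$-model, then $M\cap\xi=D_{\alpha_M}(\xi)$. For each $\eta\in M\cap\xi$, the model $M$ is also an $\eta$-model, and $\alpha_M$ is a limit point of $A_\eta$.

\begin{definition}
Let $C\subseteq A_\xi$. In $V^{\po_\xi}$, let $Q_\xi(C)$ be the set of pairs $(f,h)$ such that:
\begin{enumerate}[label=(Q\arabic*)]
\item $f$ is a small isometry from a subset of $S_\xi$ into $T$.
\item $h$ is a small weakly increasing partial function from $\kappa$ to $\kappa$. For each $\gamma\in\dom h$, either $h(\gamma)=\delta+1$ where $\gamma\le\delta\in C$, or $h(\gamma)=\gamma\in C$ and $\gamma$ is a limit point of $A_\xi$. In the second case $\gamma$ is a \emph{wall} of $h$.
\item Let $s\in\dom f$ and $\gamma\in\dom h$. If $\rk(s)<\gamma$, then $\rk(f(s))<h(\gamma)$. Otherwise $e_\gamma(s)\in\dom f$ and $\beta(f(e_\gamma(s)))\le h(\gamma)$.
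\item If $(e,v)\in f$ and $e$ exits a wall, then $\rk(e)<\rk(v)\in C$, $\beta(e)\in\dom h$ and $\beta(v)=h(\beta(e))$. We call $(e,v)$ an \emph{exit pair} for that wall.
\end{enumerate}
\end{definition}

Thus $h$ promises that nodes of rank below $\gamma$ go to nodes of rank below $h(\gamma)$. Clause (Q4) will let us learn where $e$ sits in $S_\xi$ before we decide where $v$ sits in $T$. We say that a pair of ordinals, or of nodes, \emph{lies below} $\alpha$ if both ordinals, or both ranks, are less than $\alpha$.

\begin{lemma}\label{lem:walls}
Let $(f,h)\in Q_\xi(C)$.
\begin{enumerate}
\item If $f\subseteq f'\subseteq\bar f$ and $f'$ is small, then $(f',h)\in Q_\xi(C)$.
\item Let $\alpha$ be a wall. Then $h$ maps ordinals below $\alpha$ to ordinals below $\alpha$. For $(s,t)\in\bar f$ we have $\rk(s)<\alpha$ if and only if $\rk(t)<\alpha$, and if $s$ exits $\alpha$ then so does $t$.
\end{enumerate}
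\end{lemma}
\begin{proof}
(1) Let $a\le s\in\dom f$ and $\gamma\in\dom h$. If $\rk(a)\ge\gamma$, then $e_\gamma(a)=e_\gamma(s)$. In particular there are no new exit pairs. If $\rk(a)<\gamma$, then either $\rk(s)<\gamma$ or $a<e_\gamma(s)$, and in both cases (Q3) for $s$ gives $\rk(\bar f(a))<h(\gamma)$.

(2) The first statement follows from (Q2), since $\alpha$ is a limit ordinal. The rest follows from (1), (Q3) and (Q4).
\end{proof}

\begin{definition}
For $\tau\le\kappa^+$, a condition $p\in\po_\tau$ consists of some $X^p\in\po_0$ and a sequence $\la(f^p_\xi,h^p_\xi):\xi<\tau\ra$ in $V$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item For each $\xi<\tau$ we have $\rng f^p_\xi\subseteq X^p$, and the restriction $p\rest\xi$ belongs to $\po_\xi$ and forces $(f^p_\xi,h^p_\xi)\in Q_\xi(C^p_\xi)$, where
\[
C^p_\xi=\{\delta\in A_\xi:\delta\text{ is a wall of }h^p_\eta\text{ for all }\eta\in D_\delta(\xi)\}.
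\]
\item The set of all walls occurring in $p$ is small, and each $\alpha$ is a wall at no more than $\alpha$ coordinates. Outside a small set of coordinates, $f^p_\xi$ is empty and $\dom h^p_\xi$ consists of walls.
\end{enumerate}
We put $q\le p$ if $X^q\le X^p$, $f^q_\xi\supseteq f^p_\xi$ and $h^q_\xi\supseteq h^p_\xi$ for all $\xi$. A condition $p$ is \emph{complete} if $X^p$ is complete and each $\rng f^p_\xi$ is downward closed in $X^p$. For $\xi\le\tau$ with $\xi<\kappa^+$, a $\xi$-model $M$ \emph{appears} in $p$ if $\alpha_M\in C^p_\xi$.
\end{definition}

In (P1), all that has to be forced is that $s,s'\in\dot S_\xi$ and $\Delta(s,s')=\Delta_{X^p}(t,t')$ for $(s,t),(s',t')\in f^p_\xi$. Given this, (Q2)--(Q4) can be read off from $p$.

The elements of $f^p_\xi$ and $h^p_\xi$ are the \emph{entries} of $p$ at $\xi$. We regard $p$ as the disjoint union of the set $X^p$, its order, and the set of entries tagged with their coordinates. This gives meaning to $p\cup q$ and to the \emph{trace} $p\cap M$, and it makes $\po_\xi$ a subset of $\po_\tau$ for $\xi<\tau$.

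\begin{lemma}\label{lem:basic}
Let $\xi<\tau\le\kappa^+$ and $p\in\po_\tau$.
\begin{enumerate}
\item The union of a small decreasing sequence in $\po_\tau$ is a lower bound for it, and is complete if its terms are.
\item If $q\le p\rest\xi$ in $\po_\xi$, then $p\cup q$ extends $p$ and $q$. So $\po_\xi$ is a regular suborder of $\po_\tau$.
\item The complete conditions are dense.
\item Let $q\in\po_\xi$, and let $\delta\in A_\xi$ exceed the ranks of all nodes occurring in $q$ and all values of the $h^q_\eta$. Adding $\delta$ as a wall at every coordinate in $D_\delta(\xi)$ gives $q'\le q$ with $\delta\in C^{q'}_\xi$.
\item $\po_{\kappa^+}$ has the $\kappa^+$-chain condition. Every subset of $\kappa$ that it adds is added by some $\po_\eta$ with $\eta<\kappa^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow from the definition, since $Q_\xi(C)$ grows with $C$.

For (3), let $(s,t)\in f^p_\xi$ and $x<t$ in $X^p$. Extend $p\rest\xi$ to decide $s\rest\ell(x)$, and add the pair $(s\rest\ell(x),x)$ by Lemma~\ref{lem:walls}(1). Close off under this operation and Lemma~\ref{lem:P0}(1) in $\omega$ rounds.

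In (4), clause (Q2) holds at $\eta\in D_\delta(\xi)$ because $\delta$ is a member and a limit point of $A_\eta$, and $D_\delta(\eta)\subseteq D_\delta(\xi)$. The new instances of (Q3) and (Q4) are trivial.

For (5), note that conditions have size less than $\kappa$. So $|\po_\eta|=\kappa$ for $\eta<\kappa^+$, and $\po_\eta$ is the union of the earlier posets when $\cf\eta\ge\kappa$. Given a maximal antichain $I$, choose $\eta$ of cofinality $\kappa$ such that $I\cap\po_\eta$ is maximal in $\po_\eta$. By (2), $I\subseteq\po_\eta$.
\end{proof}

\section{Strong properness}\label{sec:proper}

The aim of this section is the following.

\begin{proposition}\label{prop:proper}
Let $\tau<\kappa^+$, let $p\in\po_\tau$ be complete, and let $M$ be a $\tau$-model that appears in $p$. Then $p\cap M\in\po_\tau\cap M$, and every $w\le p\cap M$ in $\po_\tau\cap M$ is compatible with $p$.
\end{proposition}

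We first record what the proposition gives for the same $\tau$.

\begin{corollary}\label{cor:proper}
Let $\tau$, $p$ and $M$ be as above.
\begin{enumerate}
\item If $p$ forces a bounded statement about names in $M$, then so does $p\cap M$.
\item $p$ forces that every name in $M$ for an ordinal or a node takes its value in $M$. Hence $\po_\tau$ preserves the regularity of $\kappa$.
\item If $G\subseteq\po_\tau$ is generic, then $C^G_\tau=\bigcup_{q\in G}C^q_\tau$ is unbounded in $\kappa$, and in each of its members that is a limit point of $A_\tau$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) failed, some $w\le p\cap M$ in $M$ would force the negation. For (2), given a complete $q\le p$, decide the name by an extension of $q\cap M$ in $M$. Regularity follows because, by Lemma~\ref{lem:basic}(4), every condition in $M$ has an extension in which $M$ appears.

That lemma also shows that $C^G_\tau$ is unbounded in $\kappa$. If $\alpha_M$ is a limit point of $A_\tau$, apply the lemma to $p\cap M$ with any large $\delta\in A_\tau\cap\alpha_M$. The result is in $M$, so it is compatible with $p$. This gives (3) by density.
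\end{proof}

We prove Proposition~\ref{prop:proper} by induction. Fix $\tau<\kappa^+$, and assume the proposition and its corollary for all $\xi<\tau$.

\begin{lemma}[Node density]\label{lem:density}
If $p\in\po_\tau$, $\xi<\tau$ and $p\rest\xi\Vdash s\in\dot S_\xi$, then $s\in\dom f^q_\xi$ for some $q\le p$.
\end{lemma}
\begin{proof}
Work in $V[G]$, where $G\subseteq\po_\xi$ is generic and contains $p\rest\xi$. Put $C=C^G_\xi$. We enlarge $(f,h)=(f^p_\xi,h^p_\xi)$ within $Q_\xi(C)$, without adding walls.

\emph{Any $\gamma<\kappa$ can be added to $\dom h$.} Suppose $\gamma\notin\dom h$. By Lemma~\ref{lem:walls}(1), we may assume that $\dom f$ is closed under $e_\gamma$. Let $\gamma'$ be the next element of $\dom h$ above $\gamma$, or $\kappa$ if there is none. If $e\in\dom f$ exits $\gamma$, then either $\rk(e)<\gamma'$ or $e$ exits $\gamma'$. So if $\gamma'$ is neither a wall nor $\kappa$, then (Q3) for $\gamma'$ shows that we can put $h(\gamma)=h(\gamma')$.

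Otherwise consider $\gamma$, the values of $h\rest\gamma$, the ordinals $\rk(f(a))$ for $\rk(a)<\gamma$, and the ordinals $\beta(f(e))$ for $e$ exiting $\gamma$. All are below $\gamma'$ by Lemma~\ref{lem:walls}(2); if $e$ exits $\gamma'$, we use $\beta(f(e))=h(\beta(e))$. By Corollary~\ref{cor:proper}(3), and since $\cf\gamma'\ge\mu$, some $\delta\in C\cap\gamma'$ lies above them all. Put $h(\gamma)=\delta+1$.

\emph{The node $s$ can be added to $\dom f$.} Let
\[
Y=\{s\}\cup\{e_\gamma(s):\gamma\in\dom h,\ \gamma\le\rk(s)\}.
\]
Add $\beta(y)$ to $\dom h$ for each $y\in Y$. This does not change $Y$, since $e_{\beta(y)}(s)=y$. Now add the members $y$ of $Y$ to $\dom f$ in increasing order. If $y\in\dom\bar f$, use Lemma~\ref{lem:walls}(1).

If not, the first part of the proof provides a possible value $\delta+1$ for $h(\rk(y)+1)$. We do not add this value to $h$. We only use that $\rk(y)<\delta\in C$ and that
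\[
h(\beta(y))\le\delta+1\le h(\gamma)\quad\text{for all }\gamma\in\dom h\text{ above }\rk(y).
\]
We may assume that the chain $B=\{y\wedge a:a\in\dom f\}$ is contained in $\dom f$. Its members are strictly below $y$, so by (Q3) their images have rank below $h(\beta(y))$. By Lemma~\ref{lem:T}(1), which persists because no small sets are added, there is $t=(\ell(y),h(\beta(y)),\delta,i)$ such that for all $a\in\dom f$,
\[
\Delta(t,f(a))=\sup_{b\in B}\Delta(f(b),f(a))=\sup_{b\in B}\Delta(b,a)=\Delta(y,a).
\]
Put $f(y)=t$. Clauses (Q3) and (Q4) hold by the choice of the base and rank of $t$, because every $e_\gamma(y)\ne y$ was added earlier.

The final pair $(f,h)$ is in $V$ and uses only a small part of $C$. By closure, some $r\le p\rest\xi$ in $G$ has $\rng f\subseteq X^r$ and forces $(f,h)\in Q_\xi(C^r_\xi)$. Append $(f,h)$ to $r$ and apply Lemma~\ref{lem:basic}(2).
\end{proof}

\subsection*{Cutting and amalgamating}

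We shall amalgamate by restoring a condition $p$ rank by rank. The next definition describes the material that may be used before rank $\delta$ is reached.

\begin{definition}
Let $p\in\po_\tau$ be complete and let $\delta<\kappa$. The \emph{region} $R^p_\delta$ consists of:
\begin{itemize}
\item all nodes of rank below $\delta$, and all possible order relations between them;
\item all entries of all the functions $h^p_\xi$;
\item at each $\xi\in D_\delta(\tau)$, all possible entries that lie below some wall $\alpha\le\delta$ of $h^p_\xi$, and all exit pairs $(e,v)$ of $(f^p_\xi,h^p_\xi)$ with $\rk(v)<\delta$.
\end{itemize}
Put $p[\delta]=p\cap R^p_\delta$.
\end{definition}

The regions increase with $\delta$. Suppose that $\xi\in D_\delta(\tau)\cup\{\tau\}$, and that $N$ is a $\xi$-model of height at most $\delta$ that appears in $p$. Then $N\cap\xi\subseteq D_\delta(\tau)$ by coherence, and $\alpha_N$ is a wall of $p$ at all these coordinates. Therefore
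\begin{equation}\label{eq:region}
(r\rest\xi)\cap N\subseteq R^p_\delta\qquad\text{for every }r\in\po_\tau .
\end{equation}

\begin{lemma}[Cutting]\label{lem:cut}
Let $p\in\po_\tau$ be complete.
\begin{enumerate}
\item If $r\in\po_\tau$ is complete and $p[\delta]\subseteq r$, then $r\cap R^p_\delta$ is a complete condition. In particular, so is $p[\delta]$.
\item If a $\tau$-model $M$ appears in $p$, then $p\cap M\in\po_\tau\cap M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q=r\cap R^p_\delta$. Then $X^q$ is downward closed in $X^r$, and $C^p_\xi\subseteq C^q_\xi$ for all $\xi$. We check (P1) by induction on $\xi$. If $\xi\notin D_\delta(\tau)$, then the coordinate is $(\emptyset,h^p_\xi)$ and there is nothing to prove. Let $\xi\in D_\delta(\tau)$.

Any two nodes of $\dom f^q_\xi$ belong to a $\xi$-model $N$ as in \eqref{eq:region}, whose height is a wall of $h^p_\xi$ or is $\rk(v)$ for an exit pair $(e,v)$ of $p$. By Corollary~\ref{cor:proper}(1), the instance of (Q1) for these nodes is forced by $(r\rest\xi)\cap N$, and hence by $q\rest\xi$.

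The pairs that precede an exit pair lie below its wall, so $f^q_\xi$ is downward closed in $f^r_\xi$. This gives (Q3) and completeness.

The entries of $h^p_\xi$ and the exit pairs of $p$ satisfy (Q2) and (Q4) as they do in $p$. Any other entry lies below a wall $\alpha\le\delta$ of $h^p_\xi$. For such an entry these clauses refer only to $h^r_\xi\rest\alpha$, which is kept, and to $C^r_\xi\cap\alpha$. The latter set is contained in $C^q_\xi$, by \eqref{eq:region} for a $\xi$-model of height $\alpha$.

(2) The coordinates outside $M$ are empty, and at those in $M$ all entries lie below the wall $\alpha_M$. So the same argument applies with $N=M$. By (P2), $p\cap M$ has size less than $\alpha_M$, and so it belongs to $M$.
\end{proof}

\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $p\in\po_\tau$ be complete and let $\delta<\kappa$. Every $q\le p[\delta]$ with $q\subseteq R^p_\delta$ is compatible with $p$.
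\end{lemma}
\begin{proof}
Let $R^p_\kappa$ contain everything, so that $p[\kappa]=p$. Let $\delta'$ be the least rank above $\delta$ of a node of $X^p$, or $\kappa$ if there is none. It suffices to find $q'\le q,p[\delta']$ with $q'\subseteq R^p_{\delta'}$. Indeed, we can then repeat this step, taking unions at limits, and reach $\kappa$ in fewer than $\mu$ steps. An ordinal $\varepsilon$ reached at a limit has cofinality below $\mu$, so it is not a wall, and $p[\varepsilon]=\bigcup_{\gamma<\varepsilon}p[\gamma]$.

\emph{Only one coordinate needs attention.} Call an exit pair $(e,v)$ of $p$ \emph{pending} if its coordinate is in $D_\delta(\tau)$ and $\rk(v)=\delta$. Suppose that there are pending pairs at $\eta<\xi$. Then $\eta\in D_\delta(\xi)$ by coherence, and $\delta\in C^p_\xi$ by (Q4). So $\delta$ is a wall of $h^p_\eta$. But the pending pair at $\eta$ has $\rk(e)<\delta=\rk(v)$, contrary to Lemma~\ref{lem:walls}(2). Thus all pending pairs have the same coordinate $\zeta$.

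\emph{Finding a place for $v$.} If there are no pending pairs, skip this step. Otherwise fix a $\zeta$-model $N$ of height $\delta$; it appears in $p$. By \eqref{eq:region} and Corollary~\ref{cor:proper}(1), $q\rest\zeta$ forces whatever $p\rest\zeta$ forces about two nodes of $\dot S_\zeta$ of rank below $\delta$. By Lemma~\ref{lem:density}, there is a complete $r\le q$ with $e\in\dom f^r_\zeta$ for every pending $(e,v)$. Write $v^*=f^r_\zeta(e)$. By (Q1) and (Q4), $v^*$ has the same level and base as $v$. Using Lemma~\ref{lem:cut}, replace $q$ by its extension $r\cap R^p_\delta$.

The predecessors of $v^*$ in $X^r$ have rank below $\beta(v)\le\delta$, so they belong to $X^q$. They include every predecessor $x$ of $v$ in $X^p$. To see this, use the completeness of $p$ to write $x=f^p_\zeta(a)$. The pair $(a,x)$ is in $p[\delta]$, and $r\rest\zeta$ forces $a<e$, so $x<v^*$.

\emph{The exchange.} Form $q'$ from $q\cup p[\delta']$ by putting, for each pending $(e,v)$, all predecessors of $v^*$ below $v$, and then closing the order transitively. The nodes added to $X^q$ are the nodes of $X^p$ of rank $\delta$, and each pending $v$ is minimal among them. Such a $v$ gets exactly the predecessors of $v^*$. Any other minimal one gets the downward closure in $X^q$ of its predecessors in $X^p$. So $X^{q'}$ is a ranked order in which $X^q$ is downward closed. It extends $X^{p[\delta']}$ by Lemma~\ref{lem:P0}(2).

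We check (P1) for $q'$ by induction on $\xi$. Call an entry of $q$ at $\xi$ \emph{new} if it is not in $p$. If there is one, then $\xi\in D_\delta(\tau)$ and it lies below a wall $\alpha\le\delta$ of $h^p_\xi$. Both $q$ and $p[\delta']$ are conditions, and $h^q_\xi\supseteq h^p_\xi$. So we only have to test such a new entry against a pair $(s,t)$ of $p[\delta']$ at $\xi$ that is not in $q$.

This pair does not lie below $\alpha$. Let $(e,v)$ be the exit pair of $p$ with $e=e_\alpha(s)$, and note that $\rk(v)\le\delta$. For a new pair $(a,u)$, equation \eqref{eq:delta} gives $\Delta(s,a)=\Delta(e,a)$ and $\Delta(t,u)=\Delta(v,u)$. For a new $\gamma\in\dom h^q_\xi$ we have $e_\gamma(s)=e_\gamma(e)$. In particular, if $s$ exits $\gamma$, then $s=e$ and (Q4) holds as in $p$. So it remains to check (Q1) and (Q3) for $(e,v)$. If $\rk(v)<\delta$, then $(e,v)$ is in $q$ and we are done. Otherwise $(e,v)$ is pending and $\xi=\zeta$.
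\begin{itemize}
\item Let $(a,u)$ be the new entry. Since $\rk(u)<\alpha\le\rk(v),\rk(v^*)$, we have $\Delta_{X^{q'}}(v,u)=\Delta_{X^r}(v^*,u)$. The condition $r\rest\zeta$ forces this ordinal to equal $\Delta(e,a)$. As $e,a\in N$, so does $(r\rest\zeta)\cap N$, which $q$ extends by \eqref{eq:region}.
\item Let $(\gamma,h^q_\zeta(\gamma))$ be the new entry. By (Q3) for $r$, there is $(a,u)\in f^r_\zeta$ such that $u\le v^*$, $a$ exits $\gamma$, and $\beta(u)\le h^q_\zeta(\gamma)$. If $u=v^*$, then $a=e$, and we use $\beta(v)=\beta(v^*)$. If not, then $(a,u)$ lies below $\alpha$, so it is in $q$, and $u<v$.
\end{itemize}
Thus $q'$ is a condition, and it is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
The first assertion is Lemma~\ref{lem:cut}(2). Put $\alpha=\alpha_M$, and let $q$ be $w$ together with all entries of all the $h^p_\xi$. At a coordinate in $M$ this adds only arguments $\gamma\ge\alpha$, for which (Q3) and (Q4) are trivial. At any other coordinate we get $(\emptyset,h^p_\xi)$. So $q$ is a condition. It extends $p[\alpha]$, since $D_\alpha(\tau)=M\cap\tau$, and it is contained in $R^p_\alpha$ by \eqref{eq:region}. Apply Lemma~\ref{lem:amalg}.
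\end{proof}

\section{No new branches}\label{sec:branches}

Fix $\tau<\kappa^+$ and a reflecting $\tau$-model $M$ of height $\alpha$. For $\eta\le\tau$, let $\po^M_\eta$ be the set of complete $p\in\po_\eta$ in which $\alpha$ is a wall at every coordinate in $M\cap\eta$. Proposition~\ref{prop:proper} applies to these conditions in $\po_\eta$ even if $\eta\notin M$: add the wall $\alpha$ at the coordinates in $M\cap[\eta,\tau)$, amalgamate in $\po_\tau$, and restrict to $\eta$.

\begin{definition}
A \emph{twin} in $\po_\eta$ is a pair $(p_0,p_1)$ of members of $\po^M_\eta$ with $p_0\cap M=p_1\cap M$. Pairs are ordered coordinatewise. Let $\xi\le\eta$.
\begin{enumerate}
\item The twin \emph{splits} $(s_0,s_1)$ in $\dot S_\xi$ if there are distinct nodes $a_0,a_1$ of the same level such that $p_i\Vdash a_i<s_i$ for $i=0,1$.
\item A node $s$ of $\dot S_\xi$ is \emph{free below $p$} in $\po_\eta$ if some twin below $(p,p)$ splits $(s,s)$.
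\item A node is \emph{critical} if it exits $\alpha$ and its level has cofinality at least $\mu$.
\end{enumerate}
\end{definition}

We shall show that critical nodes are free, first in the poset that produces their tree and then in $\po_\tau$.

\begin{lemma}\label{lem:twins}
Let $p_0,p_1\in\po^M_\eta$.
\begin{enumerate}
\item If one of the traces $p_i\cap M$ extends the other, then there is a twin below $(p_0,p_1)$.
\item Suppose that $(p_0,p_1)$ is a twin, $p_i\Vdash s_i\in\dot S_\xi$, $\ell(s_0)\le\ell(s_1)$, and $s_0$ is free below $p_0$. Then some twin below $(p_0,p_1)$ splits $(s_0,s_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition~\ref{prop:proper}, we can alternately extend each condition to a complete one below the trace of the other. Take unions after $\omega$ steps.

(2) Let the twin $(r_0,r_1)\le(p_0,p_0)$ split $(s_0,s_0)$ at level $\nu$. Its common trace extends $p_1\cap M$. So there is a complete $q$ below both $p_1$ and this trace that decides $s_1\rest\nu$. The value differs from the one that some $r_j$ gives to $s_0\rest\nu$. Apply (1) to $(r_j,q)$.
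\end{proof}

By (1), we can extend either member of a twin at will and then return to a twin. Twins are also closed under unions of small decreasing sequences, so closing-off arguments are available for them.

The next lemma is the only place where we use that $M$ is reflecting.

\begin{lemma}\label{lem:reflect}
Let $\xi\in M\cap\tau$, and let $p\in\po^M_\xi$ force that the critical node $s$ is in $\dot S_\xi$. Then $s$ is free below $p$ in $\po_\xi$.
\end{lemma}
\begin{proof}
Let $Z$ be a set of pairs $(w,a)$, with $w\in\po_\xi$ and $a$ a node. Call $Z$ a \emph{chain name} if, for all $(w,a),(w',a')\in Z$, every common extension of $w$ and $w'$ forces $a$ and $a'$ to be comparable in $\dot S_\xi$. Then $Z[G]=\{a:(w,a)\in Z\text{ for some }w\in G\}$ is a chain of $S_\xi$, and so has size less than $\kappa$. As $\kappa$ remains regular, $Z[G]=Z_0[G]$ for some $Z_0\subseteq Z$ in $V$ of size less than $\kappa$. Hence:
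\begin{itemize}
\item[$(*)$] For every chain name $Z$ and every $u\in\po_\xi$, there are $u'\le u$ and $Z_0\subseteq Z$ of size less than $\kappa$ such that, for each $(w,a)\in Z$, every common extension of $u'$ and $w$ is compatible with some $w_0$ for which $(w_0,a)\in Z_0$.
\end{itemize}
This is a $\Pi^1_1$ sentence about a structure $\mathfrak A\in M$ of size $\kappa$. The elements of $\mathfrak A$ are the conditions, the nodes, and the sets of fewer than $\kappa$ pairs $(w,a)$. Its relations express the order of $\po_\xi$, membership of a pair in such a set, and forced comparability. So $(*)$ holds in $\mathfrak A\cap M$.

Suppose that $s$ is not free below $p$. Since $s$ exits $\alpha$, the set
\[
Z=\{(q\cap M,a): q\le p\text{ is complete and }q\Vdash a<s\}
\]
is contained in $M$. We claim that it is a chain name in the sense of $\mathfrak A\cap M$. Let $(q\cap M,a)$ and $(q'\cap M,a')$ be in $Z$, with $\ell(a)\le\ell(a')$, and let $w\in M$ extend both traces. Then $w\Vdash a,a'\in\dot S_\xi$. If $w$ does not force $a\le a'$, extend it in $M$ to give $a'\rest\ell(a)$ a value other than $a$, and take a complete $q''\le q',w$. Lemma~\ref{lem:twins}(1), applied to $(q,q'')$, then shows that $s$ is free. This proves the claim.

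Take $u',Z_0\in M$ as in $(*)$ for $u=p\cap M$, and let $p'\le p,u'$. If a complete $q\le p'$ forces $a<s$, then $(q\cap M,a)\in Z$ and $q\cap M\le u'$. So $q\cap M$ is compatible in $M$ with some $w_0$ such that $(w_0,a)\in Z_0$, and by Proposition~\ref{prop:proper}, $q$ is compatible with $w_0$. Hence $p'$ forces that $Z_0[\dot G]$ contains all predecessors of $s$.

By elementarity $Z_0$ is a chain name, and its nodes have levels below $\ell(s)$. So $p'$ forces that $Z_0[\dot G]$ is exactly the set of predecessors of $s$. This set determines $s$, which has limit level. By Corollary~\ref{cor:proper}(2) we get $s\in M$, contradicting $\rk(s)\ge\alpha$.
\end{proof}

\begin{definition}
A twin $(p_0,p_1)$ in $\po_\tau$ is \emph{separated} if the following holds whenever $\eta\in M\cap\tau$ and $(s_i,t_i)\in f^{p_i}_\eta$ with $s_i$ critical, for $i=0,1$: there are distinct nodes $u_0,u_1$ of the same level such that $u_i<t_i$ in $X^{p_i}$.
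\end{definition}

\begin{lemma}\label{lem:lift}
Let $(p_0,p_1)$ be a separated twin in $\po_\tau$, let $\xi<\tau$, and let $(q_0,q_1)$ be a twin in $\po_\xi$ below $(p_0\rest\xi,p_1\rest\xi)$. Then some twin in $\po_\tau$ extends both.
\end{lemma}
\begin{proof}
By recursion on $\eta\in[\xi,\tau]$, we extend $(q_0,q_1)$ to a twin in $\po_\eta$ below $(p_0\rest\eta,p_1\rest\eta)$. If both $f^{p_i}_\eta$ are empty, we just append coordinate $\eta$ of $p_i$ to $q_i$. This covers all but a small set of coordinates, so we can take unions at limits.

At any other $\eta$, first close off so that $q_i$ decides $s\rest\ell(x)$ whenever $(s,t)\in f^{p_i}_\eta$ and $x<t$ in $X^{q_i}$. Let $g_i$ be $f^{p_i}_\eta$ together with all these pairs $(s\rest\ell(x),x)$. Appending $(g_i,h^{p_i}_\eta)$ to $q_i$ gives a condition $q_i'\in\po^M_{\eta+1}$. If $\eta\notin M$, then $(q_0',q_1')$ is a twin.

If $\eta\in M$, replace $g_i$ by $g_i\cup(g_{1-i}\cap M)$. This makes the traces equal and keeps the ranges downward closed. We must check that it gives conditions, and by symmetry we take $i=0$. Since $q_1'\cap M$ is a condition and the functions $h^{p_i}_\eta$ agree below $\alpha$, it suffices to show that $q_0$ forces $g_0\cup(g_1\cap M)$ to be an isometry.

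Work in a generic extension below $q_0$. Let $k_0$ and $k_1$ be the extensions of the isometries $g_0$ and $g_1\cap M$ to the downward closures of their domains. It is enough to prove that
\[
a_0=a_1\iff x_0=x_1\qquad\text{for all }(a_0,x_0)\in k_0\text{ and }(a_1,x_1)\in k_1 .
\]
Both $k_i$ are injective and contain $\bar f$, where $f=f^{p_0}_\eta\cap M=f^{p_1}_\eta\cap M$. So we may assume that neither pair is in $\bar f$. By Lemma~\ref{lem:walls}(2) we may also assume that $(a_0,x_0)$ lies below $\alpha$, as $(a_1,x_1)$ does.

Then $x_0<t_0$ for some exit pair $(s_0,t_0)\in f^{p_0}_\eta$ for $\alpha$. Likewise $x_1\le x$ for some $x\in\rng(g_1\cap M)$, and in $X^{q_1}$ we have $x<t_1$ for some exit pair $(s_1,t_1)\in f^{p_1}_\eta$ for $\alpha$. Each $s_i$ is critical. Otherwise, by the completeness of $p_i$, the predecessors of $t_i$ in $\rng f$ would be cofinal below $t_i$, and $(a_i,x_i)$ would be in $\bar f$.

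Let $u_0,u_1$ witness separation for these two pairs. Both belong to $\rng f$, by completeness. Each $x_i$ is comparable with $u_i$; for $i=1$ this is because $x$ and $u_1$ are comparable in the common trace. As $(a_i,x_i)\notin\bar f$, we get $x_i>u_i$, and so $a_i>f^{-1}(u_i)$. Hence $x_0\ne x_1$ and $a_0\ne a_1$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $p\in\po^M_\tau$ and $\xi\in M\cap\tau$. Every critical $s\in\dom f^p_\xi$ is free below $p$ in $\po_\tau$.
\end{proposition}
\begin{proof}
We use induction on $\delta=\rk(f^p_\xi(s))$, for all $p$, $\xi$ and $s$ at once. By (Q4), $\delta>\alpha$, and there is a $\xi$-model $N$ of height $\delta$ that appears in $p$ and contains $s$.

\emph{Separating below $\delta$.} Suppose we are given a twin $(p_0,p_1)$, a coordinate $\eta\in M\cap\tau$, and pairs $(s_i,t_i)\in f^{p_i}_\eta$ with $s_i$ critical and $\rk(t_i)<\delta$. By the induction hypothesis and Lemma~\ref{lem:twins}(2), we can extend the twin to split $(s_0,s_1)$, with witnesses $b_0\ne b_1$. Extend it further so that $t_i$ has a predecessor $u_i$ of level $\ell(b_i)$ in $X^{p_i}$. By completeness, both pairs $(b_i,u_i)$ are entries of the common trace at $\eta$, so $u_0\ne u_1$.

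Starting from $(p,p)$ and closing off, we obtain a twin $(p_0,p_1)$ in which all such pairs have been treated. By Lemma~\ref{lem:cut} and \eqref{eq:region}, $(p_0[\delta],p_1[\delta])$ is then a separated twin, with the same trace as $(p_0,p_1)$.

\emph{Splitting $s$.} Each $p_i[\delta]\rest\xi$ extends $(p\rest\xi)\cap N$, and so forces $s\in\dot S_\xi$. Lemmas~\ref{lem:reflect} and~\ref{lem:twins}(2) give a twin in $\po_\xi$ below these two conditions that splits $(s,s)$. By Lemma~\ref{lem:lift}, there are a twin $(r_0,r_1)\le(p_0[\delta],p_1[\delta])$ in $\po_\tau$ and distinct nodes $a_0,a_1$ of some level $\nu$ such that $r_i\Vdash a_i<s$.

\emph{Restoring $p$.} The common trace of $r_0$ and $r_1$ extends $p\cap M$. Take a complete $q$ below both $p$ and this trace that decides $s\rest\nu$, and choose $i$ such that the value is not $a_i$. Take a complete $r\le r_i,q\cap M$. By Lemmas~\ref{lem:cut} and~\ref{lem:amalg}, there is a complete $q'$ below both $p_i$ and $r\cap R^{p_i}_\delta$.

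By \eqref{eq:region}, $q'$ extends $r\cap M$ and $(r\rest\xi)\cap N$. The first fact gives $q'\cap M\le q\cap M$. The second gives $q'\Vdash a_i<s$, by Corollary~\ref{cor:proper}(1). Lemma~\ref{lem:twins}(1), applied to $(q,q')$, yields a twin below $(p,p)$ that splits $(s,s)$.
\end{proof}

\begin{theorem}\label{thm:nobranch}
$\po_{\kappa^+}$ forces that $T$ has no branch of length $\kappa$.
\end{theorem}
\begin{proof}
Such a branch would give one in $S_0\cong\hat T$. By Lemma~\ref{lem:basic}(5), there would then be a nonzero $\tau<\kappa^+$, a condition $w\in\po_\tau$ and a $\po_\tau$-name $\dot b$ that $w$ forces to be a branch of $\dot S_0$ of length $\kappa$. Choose a reflecting $\tau$-model $M$ containing $w$ and $\dot b$, and let $\alpha$ be its height.

By Lemmas~\ref{lem:basic} and~\ref{lem:density}, some $p\le w$ in $\po^M_\tau$ forces a node $s\in\dom f^p_0$ to be the node of $\dot b$ of level $\alpha$. By Corollary~\ref{cor:proper}(2), the earlier nodes of $\dot b$ are forced to be in $M$. So $\beta(s)\le\alpha=\ell(s)\le\rk(s)$, and $s$ is critical.

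Proposition~\ref{prop:free} gives a twin $(p_0,p_1)$ below $(p,p)$ and distinct $a_0,a_1\in M$ of the same level such that $p_i\Vdash a_i\in\dot b$. By Corollary~\ref{cor:proper}(1), the common trace forces both nodes into $\dot b$. This is impossible, as it extends $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\subseteq\po_{\kappa^+}$ be generic. Cardinals up to $\mu$ are preserved by Lemma~\ref{lem:basic}(1), and $\kappa$ remains regular by Corollary~\ref{cor:proper}(2) and Lemma~\ref{lem:basic}(5). So $\kappa=\mu^+$ in $V[G]$, by Lemma~\ref{lem:T}(2).

Let $T^*$ consist of the nodes of $T$ of successor level, with all nodes of level $1$ identified to a single root. A node of level $\nu+1$ in $T$ has height $\nu$ in $T^*$. By Theorem~\ref{thm:nobranch}, $T^*$ is a wide $\kappa$-Aronszajn tree.

Let $R$ be any wide $\kappa$-Aronszajn tree in $V[G]$. A standard copy of $\hat R$ appears at some stage below $\kappa^+$, and it has no branch of length $\kappa$ at any later stage. By the book-keeping, it equals some $S_\xi$. By Lemma~\ref{lem:density}, $f=\bigcup_{p\in G}f^p_\xi$ is an isometry from all of $S_\xi$ into $T$. Identifying $S_\xi$ with $\hat R$, the map $y\mapsto f(\{x:x\le y\})$ sends $R$ into $T^*$, preserves heights, and preserves the order in both directions. It is therefore an isomorphism onto a downward closed subtree of $T^*$.
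\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Is weak compactness necessary for Theorem~\ref{thm:main}? This is asked in \cite{BKMV}. Apart from Lemma~\ref{lem:reflect}, the proof above needs only suitable models, and these exist when $\kappa$ is Mahlo.
\item Can the present argument be adapted to $\mu=\omega$, so as to shorten the proof in \cite{Ki}? As it stands, it builds complete conditions and twins in $\omega$ rounds, which requires $\mu$ to be uncountable.
\end{enumerate}

\end{document}
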